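\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\SS{\mathbb{S}}
\def\RR{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\ok{\overline{\kappa}}
\def\oY{\overline{Y}}
\def\dd{\,\mathrm{d}}
\def\rd{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\bfseries Normal approximation for splitting tessellations\\ in spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fluctuations of the cell surface measure of a splitting tessellation of the $d$-dimensional sphere are studied for arbitrary regular direction distributions. For non-negative weight functions, a Berry--Esseen bound of the order of the inverse standard deviation is proved, with an absolute constant. This order is attained in every dimension. Asymptotic normality is shown to be equivalent to divergence of the variance, which always occurs for $d=2$. Divergence of the variance also implies a central limit theorem for weights of arbitrary sign. Finally, in the isotropic case, the joint limit of all spherical curvature measures is identified, and the exact rate of convergence for the total edge length on the $2$-sphere is found to be $(\log t)^{-3/2}$.
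\end{abstract}

\tableofcontents

\section{Introduction}

Repeated cell division is one of the few mechanisms that produce random tessellations accessible to explicit computation. The basic Euclidean example is the STIT tessellation of Nagel and Wei\ss{} \cite{NW}. Its spherical counterpart, the splitting tessellation, was introduced for $\SS^2$ in \cite{DHT}, and for all dimensions and general direction distributions by Hug and Th\"ale \cite{HT}. It belongs to a growing family of non-Euclidean models, which also includes great hypersphere tessellations \cite{KT} and Poisson hyperplanes in hyperbolic space \cite{HHT}. The recent paper \cite{HT26} determines the length distribution and the incidences of its typical maximal segment.

\medskip

The model is driven by a probability measure $\kappa$ on the space of great hyperspheres of $\SS^d$, $d\ge2$. One starts from $Y_0=\{\SS^d\}$. Independently of all other cells, each cell is cut in two at rate $\kappa(\rd S)$ by the great hyperspheres $S$ meeting its interior. Let $Y_t$ be the tessellation at time $t$, let $Z_t$ be the union of its cell boundaries, and put $\beta_n:=\cH^n(\SS^n)$. For bounded measurable $h:\SS^d\to\RR$ consider the cell surface measure
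$$
\Sigma_{d-1}(t;h)=\frac1{\beta_{d-1}}\int_{Z_t}h\dd\cH^{d-1}.
$$
The central second-order result of Hug and Th\"ale \cite[Theorem 5.4]{HT} is that, for every regular $\kappa$, its variance equals
\begin{equation}\label{eq:var}
V_t=\iiint\frac{1-e^{-t\kappa(x,y)}}{\kappa(x,y)}\,h(x)h(y)\,\sigma_S(\rd x)\,\sigma_S(\rd y)\,\kappa(\rd S).
\end{equation}
Here $\sigma_S$ is the uniform distribution on $S$, and $\kappa(x,y)$ is the measure of the great hyperspheres separating $x$ from $y$. They also express the covariances of all spherical curvature measures as iterated integrals in the isotropic case \cite[Theorem 5.8]{HT}. For isotropic tessellations with $d\geq3$ they observe that the centred surface measure converges. They do not decide whether the limit is Gaussian, and they prove no central limit theorem.

For stationary STIT tessellations in $\RR^d$, Schreiber and Th\"ale \cite{ST13} proved a central limit theorem for $d=2$, without a rate. For $d\ge3$ they announced that the limit is never Gaussian, and gave the proof for axis-parallel cuts of a cube. Their central limit theorem relies on scaling and ergodicity, neither of which is available for a general $\kappa$.

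\medskip

We show that the single number \eqref{eq:var} controls the distance to the normal law. Let $M_t$ denote the centred variable $\Sigma_{d-1}(t;h)-\bE\Sigma_{d-1}(t;h)$, let $\Phi$ be the standard normal distribution function, and put
$$
\Delta_t:=\sup_{z\in\RR}\big|\bP(M_t\le z\sqrt{V_t})-\Phi(z)\big|.
$$
After the preparations of Section \ref{sec:prel}, we prove in Section \ref{sec:BE} our main result, Theorem \ref{thm:BE}. It states that
$$
\Delta_t\le C\,\frac{\|h\|_\infty}{\sqrt{V_t}}\qquad\text{for all }d\geq2,\text{ all regular }\kappa,\text{ all }h\ge0\text{ and all }t>0,
$$
with an absolute constant $C$. The order $V_t^{-1/2}$ cannot be improved in any dimension.

The proof follows Bolthausen's smoothing and self-bounding scheme for martingales \cite{Bo}; see also \cite{Ro}. For general martingales with bounded jumps this scheme loses a logarithm, and the loss is unavoidable \cite{Bo}. It can be removed under assumptions on conditional third moments \cite{Re,WMSF}. Here we remove it by adding a third-order correction to the interpolation, and we control the errors through the fact that a spherically convex set has bounded surface area.

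\medskip

Section \ref{sec:dich} treats arbitrary bounded $h$, that is, the full generality of \eqref{eq:var}. We prove that $V_t\to\infty$ always implies asymptotic normality. For $h\ge0$ the converse holds as well. For $d=2$ the variance always diverges unless it vanishes, whereas for $d\ge3$ both behaviours occur, depending on $\kappa$. Two points remain open if $h$ changes sign. We then only obtain a rate of order $V_t^{-1/14}$, and our proof of the converse requires that $\bE\Sigma_{d-1}(t;h)\ne0$ or that $\kappa$ has full support.

Section \ref{sec:iso} is devoted to isotropic tessellations. We determine the joint limit of all curvature measures, and hence the leading term of the covariances in \cite[Theorem 5.8]{HT}. This is a localized spherical analogue of \cite{ST11}. We close with the exact asymptotics of $\Delta_t$ for the total edge length on $\SS^2$.

\section{Preliminaries}\label{sec:prel}

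\subsection{Splitting tessellations and their surface measure}

Let $\SS_{d-1}$ be the space of great hyperspheres, $\nu_{d-1}$ its invariant probability measure and $\ell$ the geodesic distance on $\SS^d$. Throughout, $\kappa$ is a \emph{regular} probability measure on $\SS_{d-1}$, meaning that $\kappa(\{S:x\in S\})=0$ for each $x\in\SS^d$. We assume $|h|\le1$ unless $\|h\|_\infty$ is displayed. In Sections \ref{sec:prel}--\ref{sec:dich}, the letter $C$ denotes absolute constants, which may change from line to line.

A cell is a $d$-dimensional spherical polytope. For a cell $c$ we write $[c]$ for the set of $S\in\SS_{d-1}$ meeting its interior, and $c^\pm:=c\cap S^\pm$, where $S^\pm$ are the closed hemispheres bounded by $S$. For a Borel set $B\subset\SS^d$ put
$$
\ok(B):=\int\sigma_S(B)\,\kappa(\rd S),\qquad a(B,S):=\int_Bh\dd\sigma_S,\qquad q(B):=\int a(B,S)^2\,\kappa(\rd S).
$$
Then $|a|\le1$ and $q\le\ok$. Since $\kappa$ has no atoms, $\ok$ vanishes on each great hypersphere. Hence cell boundaries can be ignored in the integrals below, and $a(c,S)=0$ for $\kappa$-almost all $S\notin[c]$. On pairs of points we use the signed measure
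$$
\mu(\rd x,\rd y):=h(x)h(y)\int\sigma_S(\rd x)\,\sigma_S(\rd y)\,\kappa(\rd S).
$$
It satisfies $\mu(B\times B)=q(B)$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\mu(B\times B')|\le\sqrt{q(B)q(B')}.
\end{equation}

For a finite tuple $p$ of points, let $[p]$ be the set of $S$ having points of $p$ strictly on both sides, and put $\kappa(p):=\kappa([p])$. As long as the points of $p$ lie in the interior of a common cell, they are separated at rate $\kappa(p)$, whatever this cell is. They therefore stay together for a further time $r$ with probability $e^{-r\kappa(p)}$.

Let $(\cY_s)$ be the natural, right-continuous filtration of $(Y_s)$. For a function $\psi$ of the time, the current state, a cell $c$ and a great hypersphere $S$ we write
$$
\br{\psi}_s^t:=\int_s^t\sum_{c\in Y_r}\int_{[c]}\psi\,\kappa(\rd S)\dd r,\qquad\br\psi:=\br\psi_0^t.
$$
By the definition of the model, $\br\psi_0^s$ is the compensator of the sum of $\psi$ over all splits up to time $s$. Each cell splits at rate at most one, so $\bE|Y_t|\le e^t$, and for bounded $\psi$ the compensated sum is a true martingale. Since $\Sigma_{d-1}(s;h)$ is the sum of $a=a(c,S)$ over all splits up to time $s$, the process
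$$
M_s=\Sigma_{d-1}(s;h)-s\,\ok(h),\qquad \ok(h):=\int h\dd\ok,
$$
is a martingale with predictable quadratic variation $\br{a^2}_0^s$.

\subsection{Poisson great hypersphere tessellations}

Let $\eta$ be a Poisson process on $(0,\infty)\times\SS_{d-1}$ with intensity $\rd s\,\kappa(\rd S)$, whose first coordinate we call the birth time. Let $\oY_u$ be the tessellation generated by the great hyperspheres born up to time $u$. For $K\in\oY_u$ and $s\le u$, let $K_s$ be the cell of $\oY_s$ containing $K$. A tuple $p$ lies in one cell of $\oY_u$ with probability $e^{-u\kappa(p)}$. By \cite[Theorem 7.4]{HT},
\begin{equation}\label{eq:poisson}
\bE\sum_{c\in Y_u}\psi(c)=\bE\sum_{K\in\oY_u}\psi(K)\qquad\text{for all measurable }\psi\ge0.
\end{equation}

The next lemma replaces all smoothness and invariance assumptions on $\kappa$.

\begin{lemma}\label{lem:per}
Let $\psi\ge0$ be a measurable function on cells with $\psi(K)\le2(\psi(K^+)+\psi(K^-))$ for all $S\in[K]$. Then, for $0<s\le u$,
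\begin{equation}\label{eq:per}
\bE\sum_{K\in\oY_u}\psi(K)\,\ok(K_s)\le\frac2s\,\bE\sum_{K\in\oY_u}\psi(K).
\end{equation}
In particular, for all $x_0\in\SS^d$ and $r>0$,
\begin{equation}\label{eq:ball}
\ok(\{x:\kappa(x,x_0)\le r\})\le6r.
\end{equation}
\end{lemma}

\begin{proof}
Write $s\,\ok(K_s)=\int_0^s\int_{[K_s]}\sigma_S(K_s)\,\kappa(\rd S)\dd r$, and add the point $(r,S)$ to $\eta$. Then $K$ is replaced by one or two cells $K'$, with $\psi(K)\le2\sum\psi(K')$. The new ancestor $K'_s$ of each of them is one of the halves $K_s\cap S^\pm$, so $\sigma_S(K'_s)=\sigma_S(K_s)$. By the Mecke formula \cite[Theorem 4.1]{LP}, $s$ times the left side of \eqref{eq:per} is at most
$$
2\,\bE\sum_{K\in\oY_u}\psi(K)\sum_{(r,S)\in\eta,\ r\le s}\sigma_S(K_s).
$$
The inner sum equals $\cH^{d-1}(\partial K_s)/\beta_{d-1}$. This is at most $1$ by Crofton's formula, since almost every great circle meets $\partial K_s$ in at most two points and a fixed great hypersphere in exactly two. This proves \eqref{eq:per}.

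Taking $\psi(K)=\mathbf 1(x_0\in K)$ and $u=s=1/r$ gives $\int e^{-\kappa(x,x_0)/r}\,\ok(\rd x)\le2r$. Since $2e<6$, \eqref{eq:ball} follows.
\end{proof}

\subsection{Auxiliary martingales}

Put $w_u(p):=\int_0^ue^{-r\kappa(p)}\dd r$. For a cell $c$ and $S\in[c]$ define
$$
v_u(c):=\int_{c^2}w_u\dd\mu=\int_0^u\bE\sum_{K\in\oY_r}q(c\cap K)\dd r\ge0,\qquad v'_u(c,S):=v_u(c^+)+v_u(c^-),
$$
and $D_u(c,S):=v_u(c)-v'_u(c,S)$. Then
\begin{equation}\label{eq:D}
D_u(c,S)=\int_{c^2}\mathbf 1(S\in[p])\,w_u(p)\,\mu(\rd p)=2\int_0^u\bE\sum_{K\in\oY_r}\mu\big((c^+\cap K)\times(c^-\cap K)\big)\dd r.
\end{equation}
By \eqref{eq:CS} we have $|D_u|\le v'_u$. Integrating \eqref{eq:D} over $S$ and using $\kappa(p)w_u(p)=1-e^{-u\kappa(p)}$ gives
\begin{equation}\label{eq:vdot}
\partial_uv_u(c)=\int_{[c]}(a^2-D_u)\dd\kappa.
\end{equation}

Now fix a horizon $t$. At time $s\le t$, all quantities with an index $u$ are evaluated at $u=t-s$, and the index is dropped. Put
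$$
R_s:=\sum_{c\in Y_s}v_{t-s}(c),\qquad0\le s\le t.
$$
At a split, $R$ jumps by $-D$. Between splits its derivative is $-\sum_c\int_{[c]}(a^2-D)\dd\kappa$. Hence $R_s+\br{a^2}_0^s$ is a martingale. Since $R_t=0$, every stopping time $T\le t$ satisfies
\begin{equation}\label{eq:R}
R_T=\bE\big[\br{a^2}_T^t\mid\cY_T\big]=\bE\big[(M_t-M_T)^2\mid\cY_T\big].
\end{equation}
Thus $R$ is the remaining variance, and $T=0$ gives \eqref{eq:var}. In particular,
\begin{equation}\label{eq:f}
V_t=\int_0^tf_u\dd u,\qquad f_u:=\int e^{-u\kappa(p)}\mu(\rd p)=\bE\sum_{K\in\oY_u}q(K).
\end{equation}

For the rest of this subsection let $0\le h\le1$. We construct a third-order analogue of $R$. On triples of points define the finite measures
\begin{align*}
\lambda_1(\rd x,\rd y,\rd z)&:=h(x)h(y)h(z)\int\sigma_S(\rd x)\sigma_S(\rd y)\sigma_S(\rd z)\,\kappa(\rd S),\\
\lambda_{2,u}(\rd x,\rd y,\rd z)&:=w_u(x,y)\,\mu(\rd x,\rd y)\,h(z)\int_{[x,y]}\sigma_S(\rd z)\,\kappa(\rd S).
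\end{align*}
Their marginals are absolutely continuous with respect to $\ok$. Moreover, $\lambda_1(c^3)=\int_{[c]}a^3\dd\kappa$ and $\lambda_{2,u}(c^3)=\int_{[c]}aD_u\dd\kappa$. Put
\begin{equation}\label{eq:theta}
\theta^\pm_u(c):=\int_0^u\int_{c^3}e^{-(u-r)\kappa(p)}\,(\lambda_1\pm3\lambda_{2,r})(\rd p)\dd r,
\end{equation}
and let
$$
G^\pm_u(c,S):=\theta^\pm_u(c)-\theta^\pm_u(c^+)-\theta^\pm_u(c^-),\qquad\Theta^\pm_s:=\sum_{c\in Y_s}\theta^\pm_{t-s}(c).
$$
The quantity $G^\pm_u$ is the integral \eqref{eq:theta} restricted to the triples with $S\in[p]$. Therefore $|\theta^-|\le\theta^+$ and $|G^-|\le G^+\le\theta^+$, and differentiation of \eqref{eq:theta} yields
\begin{equation}\label{eq:thetadot}
\partial_u\theta^\pm_u(c)=\int_{[c]}(a^3\pm3aD_u-G_u^\pm)\dd\kappa.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $0\le h\le1$. Then $0\le D\le v(c)/2$ and $\Theta^+_s\le4R_s$. For every stopping time $T\le t$,
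$$
\bE\big[\br{D}_T^t\mid\cY_T\big]\le R_T,\qquad\bE\big[\br{G^+}_T^t\mid\cY_T\big]\le4R_T.
$$
\end{lemma}

\begin{proof}
Since $\mu\ge0$, we have $0\le D\le v'=v-D$. Both $v_u$ and $\theta^+_u$ are non-decreasing in $u$. For the latter, substitute $r\mapsto u-r$ in \eqref{eq:theta} and use that $\lambda_{2,u}$ increases with $u$.

Thus $R$ and $\Theta^+$ have non-increasing paths, which end at $0$. The sums of the sizes of their jumps after $T$ are therefore at most $R_T$ and $\Theta_T^+$, respectively. Compensation bounds the two conditional expectations by $R_T$ and $\Theta^+_T$. Finally, \eqref{eq:thetadot} shows that $\Theta^+_s+\br{a^3+3aD}_0^s$ is a martingale. Hence $\Theta^+_T\le\bE[\br{a^2+3D}_T^t\mid\cY_T]\le4R_T$.
\end{proof}

\section{Normal approximation of the cell surface measure}\label{sec:BE}

In this section $0\le h\le1$.

\subsection{Fluctuations of the remaining variance}

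A single split can destroy half of the remaining variance. The following estimate shows that large losses are rare, whatever the direction distribution.

\begin{proposition}\label{prop:D2}
For every stopping time $T\le t$,
$$
\bE\big[\br{D^2}_T^t\mid\cY_T\big]\le12R_T\log(e+R_T).
$$
\end{proposition}

\begin{proof}
Let $\omega$ be the restriction of the measure $w_{t-T}\,\mu$ to $\bigcup_{c\in Y_T}c^2$. Its total mass is $R_T$. For two pairs $p,p'$, let $\kappa(p,p')$ be the separation rate of the quadruple they form. Given $\cY_T$, this quadruple lies in one cell at time $T+r$ with probability at most $e^{-r\kappa(p,p')}$. Squaring the first expression in \eqref{eq:D} and using the monotonicity of $w_u$ in $u$, we get
$$
\bE\big[\br{D^2}_T^t\mid\cY_T\big]\le\iint\frac{\kappa([p]\cap[p'])}{\kappa(p,p')}\,\omega(\rd p)\,\omega(\rd p')\le2\int_{\{\kappa(p')>0\}}I(p')\,\omega(\rd p'),
$$
where $0/0:=0$ and
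$$
I(p'):=\int_{\{\kappa(p)\ge\kappa(p')\}}\frac{\kappa(p')}{\kappa(p,p')}\,\omega(\rd p).
$$
Fix $p'=(x',y')$ and put $k:=\kappa(p')>0$. Since $\kappa(p,p')\ge k$,
$$
I(p')=\int_1^\infty\omega\big(\{p:\kappa(p)\ge k,\ \kappa(p,p')\le bk\}\big)\,\frac{\rd b}{b^2}.
$$
For $p=(x,y)$ in this set, $w_{t-T}(p)\le1/k$ and $\kappa(x,x')\le bk$. The first marginal of $\mu$ is at most $\ok$, so by \eqref{eq:ball} the set has $\omega$-measure at most $6b$. Consequently,
\[
I(p')\le\int_1^\infty\min(R_T,6b)\,\frac{\rd b}{b^2}\le6\log(e+R_T).\qedhere
\]
\end{proof}

\subsection{An interpolation formula}

Fix $z\in\RR$ and $r_0>0$, and let $N$ be a standard normal random variable independent of the tessellation. Put
$$
U(x,r):=\Phi\Big(\frac{z-x}{\sqrt r}\Big),\qquad U_j:=\partial_x^jU,\qquad F(x,r,\theta):=U(x,r)+\frac\theta6\,U_3(x,r).
$$
Let $U_j^*$ be the supremum of $|U_j|$ over $[x,x+1]\times[r/2,r]$. For $1\le j\le7$, the function $U_j$ is $r^{-j/2}$ times a Hermite function of $(z-x)/\sqrt r$. Hence
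\begin{equation}\label{eq:U}
U_j^*\le Cr^{-j/2}\quad\text{for }r>0,\qquad U_j^*\le Cr^{-j/2}e^{-|z-x|/\sqrt r}\quad\text{for }r\ge1.
\end{equation}

\begin{lemma}\label{lem:int}
We have
$$
\bP(M_t+\sqrt{r_0}N\le z)-F(0,V_t+r_0,\Theta_0^-)=\bE\br\cE,
$$
where, with $(x,r,\theta)=(M_s,R_s+r_0,\Theta_s^-)$ and $G=G^-$,
\begin{equation}\label{eq:E}
|\cE|\le C\Big[(a^4+a^2D+D^2+a|G|)\,U_4^*+D|G|\,U_5^*+|\theta|\big((a^3+aD)\,U_6^*+D^2\,U_7^*\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
We follow $F(M_s,R_s+r_0,\Theta_s^-)$ from $s=0$ to $s=t$. Its final value is $U(M_t,r_0)$, whose expectation is $\bP(M_t+\sqrt{r_0}N\le z)$. At a split, the three arguments jump by $(a,-D,-G)$. Between splits they move according to \eqref{eq:vdot} and \eqref{eq:thetadot}. Compensating the jumps gives the asserted identity with
$$
\cE=F(x+a,r-D,\theta-G)-F-a\,\partial_xF-(a^2-D)\,\partial_rF-(a^3-3aD-G)\,\partial_\theta F.
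$$

Each $U_j$ satisfies $\partial_rU_j=U_{j+2}/2$. With
$$
LU_j:=U_j(x+a,r-D)-U_j-aU_{j+1}-\tfrac12(a^2-D)U_{j+2}
$$
and $U_0=U$, we can thus write
$$
\cE=\Big[LU_0-\frac{a^3-3aD}{6}\,U_3\Big]+\frac\theta6\,LU_3-\frac G6\big[U_3(x+a,r-D)-U_3\big].
$$
Recall that $0\le a\le1$ and $0\le D\le r/2$. Expanding first in $r$ gives
$$
U_j(x+a,r-D)=U_j(x+a,r)-\tfrac D2U_{j+2}(x+a,r)+O(D^2U_{j+4}^*).
$$
Expanding next in $x$, we find that the first bracket is $O((a^4+a^2D+D^2)U_4^*)$, and that $LU_3=O((a^3+aD)U_6^*+D^2U_7^*)$. The last bracket is $O(aU_4^*+DU_5^*)$.
\end{proof}

\subsection{The Berry--Esseen bound}

We can now prove the main result.

\begin{theorem}\label{thm:BE}
There is an absolute constant $C$ with the following property. If $d\ge2$, $\kappa$ is a regular direction distribution, $h\ge0$ is bounded and measurable, and $V_t>0$, then
$$
\Delta_t\le C\,\frac{\|h\|_\infty}{\sqrt{V_t}}.
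$$
\end{theorem}

\begin{proof}
By scaling we may assume $0\le h\le1$. We write $V=V_t$ and $\Delta=\Delta_t$, and use Lemma \ref{lem:int} with a constant $r_0\ge1$ to be chosen at the end.

\medskip
\textit{Step 1: The local error.} By Lemma \ref{lem:mono}, $|\theta|\le4r$ and $|G|\le G^+\le4r$. In particular,
$$
D|G|r^{-5/2}\le D^2r^{-2}+G^2r^{-3}\le(D^2+4G^+)r^{-2}.
$$
Since $a\le1\le r$, the bounds \eqref{eq:U} and \eqref{eq:E} yield
\begin{equation}\label{eq:E2}
|\cE|\le C\,\psi\,r^{-2}e^{-|z-x|/\sqrt r},\qquad\psi:=a^2+D+D^2+G^+.
\end{equation}
By \eqref{eq:R}, Lemma \ref{lem:mono} and Proposition \ref{prop:D2}, every stopping time $T\le t$ satisfies
\begin{equation}\label{eq:psi}
\bE\big[\br\psi_T^t\mid\cY_T\big]\le18R_T\log(e+R_T).
\end{equation}

\medskip
\textit{Step 2: Localization.} For $\rho\ge1$ and $n\in\mathbb N$ consider the events
$$
A_s(\rho,n):=\{R_s+r_0<\rho,\ |M_s-z|<n\sqrt\rho\},\qquad s\le t.
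$$
Let $T$ be the infimum of the times $s\le t$ at which $A_s(\rho,n)$ occurs, with $\inf\emptyset=\infty$. On $\{T\le t\}$ we have $R_T\le\rho$ and $|M_T-z|\le n\sqrt\rho$. By \eqref{eq:R} and Chebyshev's inequality, $|M_t-M_T|\le2\sqrt\rho$ then holds with conditional probability at least $3/4$. Therefore
$$
\bP(T\le t)\le\tfrac43\,\bP\big(|M_t-z|\le(n+2)\sqrt\rho\big)\le Cn\big(\sqrt{\rho/V}+\Delta\big).
$$
Together with \eqref{eq:psi} and $\log(e+\rho)\le C\rho^{1/4}$, this gives
\begin{equation}\label{eq:occ}
\bE\br{\psi\,\mathbf 1_{A_s(\rho,n)}}\le Cn\rho^{5/4}\big(\sqrt{\rho/V}+\Delta\big).
\end{equation}

\medskip
\textit{Step 3: Summation.} Let $\rho_j:=2^jr_0$ for $j\ge1$. If $\rho_j/2\le r<\rho_j$, then
$$
r^{-2}e^{-|z-x|/\sqrt r}\le4\rho_j^{-2}\sum_{n\ge1}e^{1-n}\,\mathbf 1\big(|z-x|<n\sqrt{\rho_j}\big).
$$
Hence \eqref{eq:E2} and \eqref{eq:occ} imply
$$
\bE\br{|\cE|}\le C\sum_{j\ge1}\big(\rho_j^{-1/4}V^{-1/2}+\rho_j^{-3/4}\Delta\big)\le CV^{-1/2}+Cr_0^{-3/4}\Delta.
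$$
Moreover, $|\Theta_0^-U_3(0,V+r_0)|\le CV^{-1/2}$, because $|\Theta^-_0|\le4V$. So Lemma \ref{lem:int} shows that
\begin{equation}\label{eq:self}
\Delta':=\sup_z\Big|\bP(M_t+\sqrt{r_0}N\le z)-\Phi\Big(\frac z{\sqrt{V+r_0}}\Big)\Big|\le CV^{-1/2}+Cr_0^{-3/4}\Delta.
\end{equation}

\medskip
\textit{Step 4: Removal of the smoothing.} Put $H(x):=\bP(M_t\le x)-\Phi(x/\sqrt V)$. Then $\Delta=\sup|H|$ and $\Delta'=\sup_z|\bE H(z-\sqrt{r_0}N)|$. For $y\ge x$ we have $H(y)\ge H(x)-(y-x)/\sqrt{2\pi V}$. Take $z=x\pm2\sqrt{r_0}$, according to the sign of $H(x)$. With $\alpha:=\bP(|N|\le2)>3/4$ we obtain
$$
\Delta'\ge\alpha|H(x)|-2\sqrt{r_0/V}-(1-\alpha)\Delta.
$$
Taking the supremum over $x$ gives $\Delta\le2\Delta'+4\sqrt{r_0/V}$. By \eqref{eq:self},
$$
\Delta\le C\sqrt{r_0/V}+Cr_0^{-3/4}\Delta.
$$
It remains to choose the absolute constant $r_0$ so large that $Cr_0^{-3/4}\le1/2$.
\end{proof}

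The order of the bound is attained by a fixed pair $(\kappa,h)$ in each dimension.

\begin{example}\label{ex:poisson}
For $x=(x_0,\ldots,x_d)\in\SS^d$ put $P_x(\alpha):=\sum_{i=0}^dx_i\alpha^i$, and let $S_\alpha:=\{x:P_x(\alpha)=0\}$. Let $\kappa$ be the law of $S_\alpha$ for $\alpha$ uniform on $[0,1/10]$. Each point lies on at most $d$ of the $S_\alpha$, so $\kappa$ is regular.

On the cap $W:=\{x_1>1/2\}$ we have $P_x'(\alpha)\ge\frac12-\sum_{i\ge2}i\,10^{1-i}>0$. Hence the convex sets $S_\alpha\cap W$ are pairwise disjoint. The function $b(\alpha):=\sigma_{S_\alpha}(W)$ is continuous and positive; let $b$ be its minimum. Define $h:=b/b(\alpha)$ on $S_\alpha\cap W$, and $h:=0$ elsewhere.

At any time, and for almost all $\alpha$, the set $S_\alpha\cap W$ lies in a single cell. Thus $\Sigma_{d-1}(t;h)$ has jumps of size $b$ at constant rate $1$, that is, it is $b$ times a standard Poisson process. So $V_t=b^2t$. For $t\geq1$, the distance $\Delta_t$ is at least half the largest atom of the Poisson law, and hence at least a constant multiple of $V_t^{-1/2}$.
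\end{example}

\begin{remark}
Apart from regularity, the proof uses only that $\sigma_S$ has mass at most one, and the surface area bound in Lemma \ref{lem:per}. It therefore applies to STIT tessellations in a convex body $W\subset\RR^d$, with $\sigma_S:=\cH^{d-1}(\,\cdot\cap S\cap W)/\cH^{d-1}(\partial W)$, since surface area is monotone on convex bodies. For the total edge length in a planar window $\varrho W$, whose variance is of order $\varrho^2\log\varrho$, this provides the rate $O((\log\varrho)^{-1/2})$ in the central limit theorem \cite[Theorem 2]{ST13}.
\end{remark}

\section{Gaussian and non-Gaussian limits}\label{sec:dich}

\subsection{Weights of arbitrary sign}

If $h$ changes sign, then $R$ need not be monotone, and $V_t$ can be much smaller than the variance belonging to $|h|$. We need a substitute for Proposition \ref{prop:D2} which respects cancellations.

We use the following lemma of Haussler, Littlestone and Warmuth \cite{HLW}. If $\mathcal V\subset\{-1,1\}^n$ has Vapnik--Chervonenkis dimension at most $m$, then at most $m|\mathcal V|$ unordered pairs in $\mathcal V$ differ in exactly one coordinate.

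Call two cells of $\oY_u$ \emph{adjacent} if exactly one of the generating great hyperspheres separates them. Any $d+2$ normal vectors satisfy a linear relation, and this excludes one sign pattern. So the sign vectors of any family of cells have Vapnik--Chervonenkis dimension at most $d+1$. Applying the lemma to the level sets of a function $\psi\ge0$ on $\oY_u$ and integrating over the levels, we get
\begin{equation}\label{eq:HLW}
\sum_{\{K,K'\}\text{ adjacent}}\min(\psi(K),\psi(K'))\le(d+1)\sum_{K\in\oY_u}\psi(K).
\end{equation}

\begin{proposition}\label{prop:signed}
If $|h|\le1$, then $\bE\br{D^2/\sqrt{v'}}\le48(d+1)V_t$, where $0/0:=0$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Fix $c$, $S$ and $u$, and put
$$
g(r):=\bE\sum_{K\in\oY_r}\big(q(c^+\cap K)+q(c^-\cap K)\big).
$$
Then $0\le g\le\ok(c)$ and $\int_0^ug=v'_u$. Since $r^{-1/2}$ is decreasing, it follows that $\int_0^ur^{-1/2}g(r)\dd r\le2\sqrt{\ok(c)v_u'}$.

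Let $q^\wedge(B,S):=\min(q(B\cap S^+),q(B\cap S^-))$. By \eqref{eq:CS}, \eqref{eq:D} and the Cauchy--Schwarz inequality,
$$
D_u^2\le4\int_0^u\frac{g(r)}{\sqrt r}\dd r\int_0^u\sqrt r\;\bE\sum_{K\in\oY_r}q^\wedge(c\cap K,S)\dd r,
$$
and hence
$$
\frac{D_u^2}{\sqrt{v'_u}}\le8\int_0^u\sqrt{r\,\ok(c)}\;\bE\sum_{K\in\oY_r}q^\wedge(c\cap K,S)\dd r.
$$
We use this at time $s$ and replace $Y_s$ by $\oY_s$, by means of \eqref{eq:poisson}. Since $\eta$ has independent increments, the sets $c\cap K$ then become the cells of $\oY_{s+r}$. Writing now $u$ for $s+r$, we arrive at $\bE\br{D^2/\sqrt{v'}}\le8\int_0^tJ_u\dd u$, where
$$
J_u:=\int_0^u\int\bE\sum_{K\in\oY_u}\sqrt{u\,\ok(K_s)}\;q^\wedge(K,S)\,\kappa(\rd S)\dd s.
$$
In view of \eqref{eq:f}, it suffices to prove that $J_u\le6(d+1)f_u$.

\medskip
\textit{Step 2.} By the Mecke formula,
$$
J_u=\bE\sum_{\{K,K'\}\text{ adjacent}}\sqrt{u\,\ok(L)}\,\min(q(K),q(K')).
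$$
Here $L$ is the common ancestor of $K$ and $K'$ just before the birth time $s$ of the great hypersphere $S$ separating them.

Let $\cG$ be the $\sigma$-field generated by the great hyperspheres of $\oY_u$, without their birth times. Given $\cG$, the birth times are independent and uniform on $[0,u]$. We have $L\subset K_{s/2}$. Moreover, the law of $K_{s/2}$ given that $S$ is born at $s$ is its law given that $S$ is born after $s/2$, and the latter event has probability at least $1/2$. Thus
$$
\bE[\ok(L)\mid\cG,\ S\text{ is born at }s]\le2\,\bE[\ok(K_{s/2})\mid\cG].
$$
By Jensen's inequality,
$$
\bE\big[\sqrt{u\,\ok(L)}\mid\cG\big]\le\chi(K):=\frac1u\int_0^u\sqrt{2u\,\bE[\ok(K_{s/2})\mid\cG]}\dd s,
$$
and the same holds with $K'$ in place of $K$. Now \eqref{eq:HLW} with $\psi=\chi q$ gives $J_u\le(d+1)\bE\sum_K\chi(K)q(K)$.

The function $q$ satisfies the assumption of Lemma \ref{lem:per}, since $a(\,\cdot\,,S)$ is additive. Hence the Cauchy--Schwarz inequality and \eqref{eq:per} yield
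\[
\bE\sum_{K\in\oY_u}\chi(K)q(K)\le\frac{f_u}u\int_0^u\sqrt{8u/s}\dd s\le6f_u.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:signed}
If $\kappa$ is regular, $h$ is bounded and measurable, and $V_t>0$, then
$$
\Delta_t\le C\Big(\frac{d\,\|h\|_\infty}{\sqrt{V_t}}\Big)^{1/7}.
$$
\end{theorem}

\begin{proof}
Let $|h|\le1$, $\xi\in\RR$ and $y:=\xi^2/2$. Following $e^{i\xi M_s-yR_s}$ from $0$ to $t$, as in Lemma \ref{lem:int}, gives $\bE e^{i\xi M_t}-e^{-yV_t}=\bE\br{\cE'}$ with
$$
\cE'=e^{i\xi M_s-yR_s}\Big[(e^{i\xi a}-1-i\xi a+ya^2)+(e^{yD}-1-yD)+(e^{i\xi a}-1)(e^{yD}-1)\Big].
$$
Since $R_s\ge v=v'+D\ge0$, we have $|\cE'|\le|\xi|^3a^2+B_1+|\xi a|B_2$, where
$$
B_1:=|e^{-yv'}-e^{-yv}-yDe^{-yv}|,\qquad B_2:=|e^{-yv'}-e^{-yv}|.
$$
Both $B_1$ and $B_2^2$ are bounded by
$$
2e^{-y\min(v,v')}\min(y|D|,y^2D^2)\le Cy^{3/2}D^2/\sqrt{v'}.
$$
To see the last inequality when $|D|\ge v'/2$, bound the minimum by $(y|D|)^{3/2}$. Otherwise $\min(v,v')\ge v'/2$, and one uses $\sqrt{yv'}e^{-yv'/2}\le1$.

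Put $\xi=\zeta/\sqrt{V_t}$ and $\varepsilon:=d/\sqrt{V_t}$; we may assume $\varepsilon\le1$. Proposition \ref{prop:signed}, the identity $\bE\br{a^2}=V_t$ and the Cauchy--Schwarz inequality give
$$
\big|\bE e^{i\zeta M_t/\sqrt{V_t}}-e^{-\zeta^2/2}\big|\le C\big(\varepsilon|\zeta|^3+\varepsilon^{1/2}|\zeta|^{5/2}\big).
$$
By Esseen's inequality \cite[Section XVI.3]{Fe}, $\Delta_t\le C(\varepsilon A^3+\varepsilon^{1/2}A^{5/2}+A^{-1})$ for all $A>0$. Take $A=\varepsilon^{-1/7}$.
\end{proof}

\subsection{A criterion for asymptotic normality}

By \eqref{eq:f}, the limit $V_\infty:=\lim_{t\to\infty}V_t$ exists in $[0,\infty]$. For $n\ge1$ and independent uniform points $x,y$ on $\SS^n$ put $\iota_n(s):=\bE e^{-s\ell(x,y)/\pi}$. The density of $\ell(x,y)$ is proportional to $\sin^{n-1}$, so
\begin{equation}\label{eq:iota}
\iota_n(s)=O((1+s)^{-n}).
\end{equation}

\begin{theorem}\label{thm:dich}
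Let $\kappa$ be regular, let $h$ be bounded and measurable, and suppose that $V_\infty>0$.
\begin{itemize}
\item[\rm(a)] If $V_\infty=\infty$, then $M_t/\sqrt{V_t}$ converges in distribution to a standard normal random variable.
\item[\rm(b)] If $V_\infty<\infty$, then $M_t$ converges almost surely and in $L^2$ to a random variable $\Xi(h)$. If $\ok(h)\ne0$ or $\kappa$ has full support, then $\Xi(h)$ is not Gaussian.
\item[\rm(c)] If $d=2$, then $V_\infty=\infty$, and $V_t\ge\frac12\ok(h)^2\log(1+2t)$.
\item[\rm(d)] If $d\ge3$ and $\kappa\ge\varepsilon\nu_{d-1}$ for some $\varepsilon>0$, then $V_\infty<\infty$.
\end{itemize}
In particular, for $h\ge0$ the surface measure is asymptotically normal if and only if
$$
\iiint\frac{h(x)h(y)}{\kappa(x,y)}\,\sigma_S(\rd x)\,\sigma_S(\rd y)\,\kappa(\rd S)=\infty.
$$
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:signed}.

\medskip
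(b) Convergence holds because $M$ is an $L^2$-bounded martingale. Suppose that for some $s$, with positive probability, $Y_s$ has a cell $c$ with $m_c:=\int_ch\dd\ok\ne0$. Given $\cY_s$, the cells evolve independently, and the remaining lifetime $\tau$ of $c$ is exponentially distributed. During this time the contribution of $c$ to $M$ is $-m_c\tau$. Its contribution from the split onwards is independent of $\tau$. So, given $\cY_s$, the variable $\Xi(h)$ is the sum of $-m_c\tau$ and an independent random variable. Therefore $\bE\exp(\varepsilon\,\Xi(h)^2)=\infty$ for all $\varepsilon>0$, and $\Xi(h)$ is not Gaussian.

If $\ok(h)\ne0$, this argument applies with $s=0$. Now let $\kappa$ have full support, and suppose that the argument applies for no $s$. By \eqref{eq:poisson}, the signed measure $h\,\ok$ then almost surely vanishes on all cells of $\oY_1,\oY_2,\ldots$. The great hyperspheres of $\eta$ are almost surely dense, so these nested partitions generate the Borel $\sigma$-field up to $\ok$-null sets. Hence $h=0$ holds $\ok$-almost everywhere, which contradicts $V_\infty>0$.

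\medskip
(c) Fix a great circle $S$ and a cell $K\in\oY_s$. The great circles born during $(s,s+r]$ cut $K\cap S$ into at most $1+2\Pi$ pieces, where $\Pi$ is Poisson distributed with mean $r$. By the Cauchy--Schwarz and Jensen inequalities, the expected sum of $a(\,\cdot\,,S)^2$ over these pieces is at least $a(K,S)^2/(1+2r)$. Thus $f_{s+r}\ge f_s/(1+2r)$. Both claims follow from \eqref{eq:f}, since $f_s>0$ for some $s$ and $f_0\ge\ok(h)^2$.

\medskip
(d) We have $\nu_{d-1}([x,y])=\ell(x,y)/\pi$. Hence $f_s\le\|h\|_\infty^2\,\iota_{d-1}(\varepsilon s)$, which is integrable by \eqref{eq:iota}.

\medskip
Finally, if $h\ge0$, then $V_\infty>0$ implies $\ok(h)>0$, and the displayed integral equals $V_\infty$.
\end{proof}

For the total edge length on $\SS^2$, Theorem \ref{thm:BE} and part (c) give $\Delta_t\le C/\sqrt{\log(1+2t)}$, uniformly over all regular $\kappa$. For $d\ge3$, the total surface area is not asymptotically normal in the isotropic case. It is asymptotically normal for the measure $\kappa$ of Example \ref{ex:poisson}, because \eqref{eq:var} is increasing in $h\ge0$. So, in contrast to the stationary Euclidean case, the dimension alone does not determine the type of the limit.

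\section{Isotropic splitting tessellations}\label{sec:iso}

In this section $\kappa=\nu_{d-1}$, so that $\ok=\cH^d/\beta_d$ and $\kappa(x,y)=\ell(x,y)/\pi$. Constants may now depend on $d$.

\subsection{Spherical curvature measures}

Let $\phi_0,\ldots,\phi_d$ be the spherical curvature measures, normalized as in \cite[Section 2.2]{HT}. Their total masses $\phi_j(K)$ are at most $1$. Put $\Sigma_j(t;h):=\sum_{c\in Y_t}\phi_j(c,h)$, and let $\bar\Sigma_j(t;h)$ be the centred version.

For $j\le d-1$, a split increases $\Sigma_j$ by $\phi_j(c\cap S,h)$. The Crofton formula states that $\int\phi_j(c\cap S,h)\,\nu_{d-1}(\rd S)=\phi_{j+1}(c,h)$. Moreover, $\bE\Sigma_j(t;1)=t^{d-j}/(d-j)!$; see \cite[Theorem 4.1]{HT} and its proof for these facts. The idea of reducing all curvature measures to the surface measure is taken from \cite{ST11}.

\begin{theorem}\label{thm:curv}
Let $h,h_1,h_2$ be bounded and measurable, and let $t\to\infty$.
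\begin{itemize}
\item[\rm(a)] If $d\ge3$ and $k,l\in\{0,\ldots,d-1\}$, then
$$
\big\|k!\,t^{-k}\,\bar\Sigma_{d-1-k}(t;h)-\Xi(h)\big\|_{L^2}=O(t^{-1/2}),
$$
where $\Xi(h)$ is not Gaussian unless $h=0$ almost everywhere. Consequently,
$$
\operatorname{Cov}\big(\Sigma_{d-1-k}(t;h_1),\Sigma_{d-1-l}(t;h_2)\big)=\frac{t^{k+l}}{k!\,l!}\Big(\int\frac{\pi}{\ell}\dd\mu_{12}+O(t^{-1/2})\Big),
$$
where $\mu_{12}$ is defined like $\mu$, with $h_1(x)h_2(y)$ in place of $h(x)h(y)$.
\item[\rm(b)] If $d=2$, then $\|t^{-1}\bar\Sigma_0(t;h)-\bar\Sigma_1(t;h)\|_{L^2}=O(1)$, and
$$
\frac1{\sqrt{\log t}}\big(\bar\Sigma_1(t;h),\,t^{-1}\bar\Sigma_0(t;h)\big)\longrightarrow(N_h,N_h)
$$
in distribution, where $N_h$ is centred Gaussian with variance $\int h^2\dd\ok$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $|h|\le1$ and $t\ge1$. For $0\le i\le d-1$ the process
$$
L^{(i)}_t:=\bar\Sigma_{d-1-i}(t;h)-\int_0^t\bar\Sigma_{d-i}(s;h)\dd s
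$$
is a martingale, and $L^{(0)}=M$. It satisfies
\begin{equation}\label{eq:L}
\bE(L_t^{(i)})^2\le\bE\br{\phi_{d-1-i}(c\cap S)^2}\le\bE\Sigma_{d-1-i}(t;1)\le t^{i+1}.
\end{equation}
Writing $I$ for integration in time from $0$, we have $\bar\Sigma_{d-1-k}=\sum_{i=0}^kI^{k-i}L^{(i)}$. For $k\ge1$, the term with $i=0$ is given by
\begin{equation}\label{eq:IM}
k!\,t^{-k}(I^kM)_t=k\int_0^1(1-y)^{k-1}M_{ty}\dd y.
\end{equation}

(a) By \eqref{eq:f} and \eqref{eq:iota}, $\|M_s-\Xi(h)\|_{L^2}^2\le C/s$. Hence $M_t$ and \eqref{eq:IM} are within $O(t^{-1/2})$ of $\Xi(h)$. By \eqref{eq:L}, the terms with $i\ge2$ have $L^2$-norm $O(t^{k-1/2})$.

The term with $i=1$ obeys the same bound once we know that $\bE(L^{(1)}_t)^2\le Ct$. To prove this, use \eqref{eq:poisson} and fix $S$. Then $\oY_s$ induces on $S$ an isotropic Poisson great hypersphere tessellation with intensity $s$. Its cells $K$ satisfy $\phi_{d-2}(K)=\cH^{d-2}(\partial K)/(2\beta_{d-2})$. Thus $\sum_K\phi_{d-2}(K)^2$ is at most a constant times the measure of those pairs of boundary points which no great hypersphere strictly separates. The two points lie either on the same great hypersphere or on two different ones. The Mecke formula therefore bounds the expectation by
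$$
C\big(s\,\iota_{d-2}(s)+s^2\iota_{d-1}(s)\big)\le C,
$$
since $d\ge3$. Integration over $s\le t$ gives the claim.

The covariance formula follows by polarization of $V_\infty=\int(\pi/\ell)\dd\mu$. Non-Gaussianity was shown in the proof of Theorem \ref{thm:dich}(b), where full support and $h\neq0$ on a set of positive measure suffice.

\medskip
(b) Here $f_s\le C/s$, so $\|M_t-M_{ty}\|_{L^2}^2\le C\log(1/y)$. The first claim follows from \eqref{eq:IM} and from \eqref{eq:L} with $i=1$.

On each great circle, the kernels $se^{-s\ell(x,y)/\pi}$ have mass $1-e^{-s}$ with respect to $\sigma_S$ and form an approximate identity. By dominated convergence, $sf_s\to\int h^2\dd\ok$. Hence $V_t/\log t\to\int h^2\dd\ok$, and Theorem \ref{thm:dich}(a) completes the proof.
\end{proof}

\subsection{The exact rate on the two-dimensional sphere}

For a particular $\kappa$, convergence can be faster than the uniform bound of Theorem \ref{thm:BE}. We determine the exact rate for the isotropic edge length on $\SS^2$.

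\begin{theorem}\label{thm:edge}
Let $d=2$, $\kappa=\nu_1$ and $h\equiv1$. There is a constant $\theta_\infty\le-5/4$, given by \eqref{eq:thinf}, such that
$$
\bP(M_t\le z\sqrt{V_t})=\Phi(z)+\frac{\theta_\infty(1-z^2)\Phi'(z)}{6(\log t)^{3/2}}+o\big((\log t)^{-3/2}\big)
$$
uniformly in $z$, as $t\to\infty$. In particular,
$$
\Delta_t\sim\frac{|\theta_\infty|}{6\sqrt{2\pi}}\,(\log t)^{-3/2}.
$$
\end{theorem}

\begin{proof}
\textit{Step 1: Bounds for a single cell.} Let $\delta(c)$ denote the diameter of $c$. Clearly $a\le C\delta(c)$ and $\ok(c)\le C\delta(c)^2$.

If $c\ne\SS^2$, almost every great circle $S'$ meets $c$ in an arc of length at most $\pi$. Suppose that $S$ cuts this arc into pieces of lengths $\alpha$ and $\alpha'$. Since $w_u\le\pi/\ell$, the contribution of $S'$ to \eqref{eq:D} is at most a constant times
$$
\int_0^\alpha\int_0^{\alpha'}\frac{\rd x\dd y}{x+y}\le2\sqrt{\alpha\alpha'}\le\alpha+\alpha'.
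$$
For $c=\SS^2$, the corresponding integral over two complementary half circles is finite as well. Integrating over $S'$ yields $D\le C\ok(c)$.

Let $K_r(x)$ be the cell of $\oY_r$ containing $x$. If its diameter exceeds $y\le\pi$, it meets the circle of radius $y/2$ around $x$. Divide this circle into eight equal arcs. Each arc is separated from $x$ by a set of great circles of measure at least $y/C$. Hence $\bP(\delta(K_r(x))>y)\le8e^{-ry/C}$, and
\begin{equation}\label{eq:diam}
\bE\,\delta(K_r(x))^2\le C(1+r)^{-2}.
\end{equation}
For every cell $c'$ we have $\int_{[c']}(a^3+3aD_u)\dd\kappa\le C\ok(c')\delta(c')^2$. So \eqref{eq:theta} and \eqref{eq:diam} give
$$
\theta^+_u(c)\le C\int_0^\infty\bE\sum_{K\in\oY_r}\ok(c\cap K)\,\delta(K)^2\dd r\le C\ok(c).
$$
In particular, $|\Theta_s^-|\le C$ and $|G^-|\le C\delta(c)^2$. By \eqref{eq:vdot}, also $\int_{[c]}(a+D)\dd\kappa\le2\ok(c)$. Inserting these estimates and the first bound in \eqref{eq:U} into \eqref{eq:E}, we obtain
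\begin{equation}\label{eq:E3}
\sum_{c\in Y_s}\int_{[c]}|\cE|\dd\kappa\le C\,(r^{-2}+r^{-7/2})\sum_{c\in Y_s}\ok(c)\,\delta(c)^2,\qquad r=R_s+r_0.
\end{equation}
The last sum is at most $\pi^2$. By \eqref{eq:poisson} and \eqref{eq:diam}, its expectation is at most $C(1+s)^{-2}$.

\medskip
\textit{Step 2: The interpolation error.} Put $X_s:=\Sigma_1(s;1)$. By Crofton's formula, a random great circle meets $Z_s$ in $2X_s$ points on average. The argument for Theorem \ref{thm:dich}(c) therefore gives
$$
R_s\ge\int_0^{t-s}\frac{\rd r}{1+2X_s+2r}.
$$
For large $t$, this is at least $(\log t)/C$ if $s\le\sqrt t$ and $X_s\le t^{3/4}$. For $s\le\sqrt t$, Chebyshev's inequality and $V_s\le s$ show that $\bP(X_s>t^{3/4})\le C/t$.

Choose $r_0:=(\log t)^{-6}$. In the remaining cases, where $s>\sqrt t$ or $X_s>t^{3/4}$, we use only $r\ge r_0$. Integrating \eqref{eq:E3} yields
$$
\bE\br{|\cE|}\le C(\log t)^{-2}+Cr_0^{-7/2}t^{-1/2}=O((\log t)^{-2}).
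$$

The function $z\mapsto F(0,V_t+r_0,\Theta_0^-)$ has Lipschitz constant $O(V_t^{-1/2})$. Moreover, $\sqrt{r_0}|N|\le(\log t)^{-2}$ outside an event of probability $O(1/t)$, and $V_t\sim\log t$. We can therefore remove $r_0$ from both sides of the identity in Lemma \ref{lem:int}, and obtain uniformly in $z$
$$
\bP(M_t\le z\sqrt{V_t})=\Phi(z)+\frac{\theta_t^-(\SS^2)\,(1-z^2)\Phi'(z)}{6V_t^{3/2}}+O((\log t)^{-2}).
$$

\medskip
\textit{Step 3: The constant.} Since $\theta^+_t(\SS^2)$ is bounded, monotone convergence for the two parts of \eqref{eq:theta} shows that $\theta_t^-(\SS^2)$ converges to
\begin{equation}\label{eq:thinf}
\theta_\infty:=\int\frac{\lambda_1(\rd p)}{\kappa(p)}-3\int\frac{\lambda_{2,\infty}(\rd p)}{\kappa(p)}.
\end{equation}
Under $\lambda_1$, the triple $p$ consists of three independent uniform points on a great circle. With probability $1/4$ they lie in no half circle, and then $\kappa(p)=1$. Otherwise $\pi\kappa(p)$ is the length of the shortest arc containing them, and $\kappa(p)$ has density $3y/2$ on $(0,1)$. The first integral thus equals $1/4+3/2=7/4$.

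Since $w_\infty(x,y)=1/\kappa(x,y)$, the measure $\lambda_{2,\infty}$ is a probability measure. As $\kappa(p)\le1$, the second integral is at least $1$. Hence $\theta_\infty\le7/4-3=-5/4$. Finally, $|1-z^2|\Phi'(z)$ attains its maximum $1/\sqrt{2\pi}$ at $z=0$.
\end{proof}

\end{document}
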